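\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\HOM}{{\mathcal{H}om}}

\begin{document}

\title{Atiyah cocycles and the $L_\infty$ lifting of the first semiregularity map}
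\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepri and Manetti attached an explicit $L_\infty$ morphism to a finite complex of holomorphic vector bundles endowed with a connection and a compatible cyclic form. For the trace form it lifts the first Buchweitz--Flenner semiregularity map. We give a short proof of their theorem, with the same hypotheses and formulas. The morphism is encoded in one cubic polynomial, built from the average of two Atiyah cocycles, and the proof consists in differentiating this polynomial by the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Extending a construction of Bloch \cite{Bl}, Buchweitz and Flenner \cite{BF} used the Atiyah class $\At(\sF)$ of a coherent sheaf $\sF$ on a complex manifold $X$ to define the semiregularity maps
\[
\sigma_q\colon \Ext^i_X(\sF,\sF)\to H^{i+q}(X,\Omega^q_X),\qquad
\sigma_q(a)=\frac{(-1)^q}{q!}\Tr(\At(\sF)^q\circ a).
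\]
Composing with the inclusion of $\Omega_X^q$ as last term of the truncated holomorphic de Rham complex, one obtains maps
\[
\tau_q\colon \Ext^i_X(\sF,\sF)\to \mathbb{H}^{i}(X,\Omega_X^{\le q}[2q]).
\]
For $i=2$ these maps vanish on the obstructions to deforming $\sF$. This goes back to Mukai and Artamkin for $q=0$ \cite{Ar}, and to Buchweitz and Flenner for curvilinear obstructions under Hodge degeneration. The general case is due to Pridham \cite{Pr}. In the language of DG-Lie algebras, the vanishing is explained by showing that $\tau_q$ is induced by an $L_\infty$ morphism with abelian target.

For $q=1$ such a morphism was found by Lepri and Manetti \cite[Theorem 3.6]{LM}; see \cite{Le} for an algebraic version. The purpose of this note is to give a simpler proof of their result, which is the following. Its terms are recalled in Sections~\ref{sec.conn} and~\ref{sec.main}.

\begin{theorem}[=Theorem~\ref{thm.main} and Corollary~\ref{cor.lift}]
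Let $\sE^*$ be a finite complex of locally free sheaves on $X$. A connection of type $(1,0)$ on $\sE^*$ and a compatible cyclic form determine, through the formulas \eqref{eq.g}, an $L_\infty$ morphism
\[
g\colon A^{0,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*))\rightsquigarrow \frac{A^{*,*}_X}{A^{\ge 2,*}_X}[2].
\]
When $\sE^*$ resolves $\sF$ and the form is $\la a,b\ra=-\Tr(ab)$, the linear part of $g$ induces $\tau_1$.
\end{theorem}

There are two earlier approaches. In \cite{LM} the four nontrivial $L_\infty$ equations are expanded one at a time on arbitrary homogeneous arguments, and the terms are matched. Bandiera, Lepri and Manetti \cite{BLM} later treated the trace form, for all $q$, in a different way. They make the maps defined on a bar construction into a curved convolution algebra, prove a Chern--Simons transgression formula for curved DG-algebras, apply it to a tautological element of degree one, and recover the components by d\'ecalage.

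Our argument rests on the following observation. Let $P$ be the total differential of the Dolbeault complex of $\sE^*$, and let $P+x$ be an odd perturbation of it. The connection assigns to these two operators the elements $u$ and $u_x$, which are their Atiyah cocycles when the operators have square zero. Then the first two components of $g$ add up to
\[
\tfrac12\la u,x\ra+\tfrac12\la u_x,x\ra .
\]
Since the form is invariant, the Leibniz rule holds for both operators. We may therefore differentiate the first summand using $P$ and the second using $P+x$. Apart from terms containing $(P+x)^2$, a single term survives, and it is cancelled by the differential of the cubic component. This one calculation gives all the $L_\infty$ equations. It requires no coalgebra, convolution product or transgression formula, and it applies to every compatible cyclic form.

The passage from a polynomial in $x$ to its multilinear components is ordinary polarisation (Lemma~\ref{lem.polar}). It is an elementary form of Kontsevich's description of $L_\infty$ morphisms as maps of formal graded manifolds \cite[Section 4]{Ko}, see also \cite[Section 3.4]{Vo}, combined with the ``even rules'' of \cite{DM}. We include the short proof. The idea of obtaining the whole lifting by twisting with one element of degree one is due to \cite{BLM}; see Remark~\ref{rem.cs}. We do not treat the maps $\tau_q$ with $q>1$.

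The same calculation also gives the application to deformations found in \cite{LM}.

\begin{theorem}[=Corollary~\ref{cor.obs}]
If $\sF$ has a locally free resolution, then $\tau_1$ vanishes on all obstructions to deformations of $\sF$. So does $\sigma_1$, provided that the Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$.
\end{theorem}

\subsection{Notation}
Vector spaces and unadorned tensor products are over $\C$, and locally free sheaves have finite rank. We write $|v|$ for the total degree of $v$, and $[-,-]$ for the graded commutator in a graded associative algebra. Smooth forms on $X$ make up the sheaf $\sA_X^{*,*}$, with global sections $A_X^{*,*}$ and differential $d=\de+\debar$. We set
\[
W=\frac{A^{*,*}_X}{A^{\ge 2,*}_X}[2],
\]
with differential $d$ and zero bracket. The shift is even, so it has no effect on signs.

\section{Connections and the Atiyah cocycle}\label{sec.conn}

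Fix a finite complex $(\sE^*,\delta)$ of locally free sheaves on $X$. Let $N$ be the graded associative algebra of $\C$-linear endomorphisms of the graded sheaf $\sA^{*,*}_X(\sE^*)$. The endomorphisms that are linear over $\sA_X^{*,*}$, in the graded sense, form the subalgebra
\[
M=\bigoplus_{p\ge0}M_p,\qquad M_p=A^{p,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*)).
\]
In particular $\delta\in M_0$. The operator $P=\debar+\delta\in N$ has degree one and square zero. The derivation $\Delta=[P,-]$ acts on $M$ by $\Delta a=\debar a+[\delta,a]$, and $(M_0,\Delta)$ is the DG-Lie algebra on which $g$ will be defined.

\begin{definition}
A \emph{connection of type $(1,0)$} on $\sE^*$ is an operator $D=D'+\debar\in N$ that restricts on each $\sE^r$ to a connection with $(0,1)$-part $\debar$. We put
\[
\nabla=[D',-],\qquad u=\nabla P=[D,P],
\]
and call $u$ the \emph{Atiyah cocycle} of $D$.
\end{definition}

Such connections are obtained from local ones by a partition of unity. In local holomorphic frames of the bundles $\sE^r$ we have $D'=\de+\theta$, where $\de$ acts on coefficients and $\theta$ is a matrix of $(1,0)$-forms. Hence, locally,
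\begin{equation}\label{eq.local}
\nabla a=\de a+[\theta,a]\quad (a\in M),\qquad u=\debar\theta+\de\delta+[\theta,\delta].
\end{equation}
Thus $\nabla M_p\subset M_{p+1}$, and $u$ is an element of $M_1$ of total degree two.

In any graded associative algebra, an odd derivation $T$ and an odd element $z$ satisfy
\begin{equation}\label{eq.square}
T(z^2)=(Tz)z-z(Tz)=[Tz,z].
\end{equation}
For $T=\nabla$ and $z=P$ this says that $\Delta u=0$. The class of $u$ in $H^2(M_1)=\Ext^1_X(\sE^*,\Omega^1_X\otimes\sE^*)$ is the Atiyah class of $\sE^*$, with the sign convention of \cite{LM}; cf.\ \cite{At}.

\section{Cyclic forms and $L_\infty$ morphisms}\label{sec.main}

\begin{definition}
A \emph{cyclic form} is an $\Oh_X$-bilinear, graded symmetric pairing $\la-,-\ra$ of degree zero on $\HOM^*_{\Oh_X}(\sE^*,\sE^*)$, with values in $\Oh_X$, satisfying
\begin{equation}\label{eq.inv}
\la [a,b],c\ra=\la a,[b,c]\ra .
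\end{equation}
The rule $\la\phi a,\psi b\ra=(-1)^{|a||\psi|}\phi\wedge\psi\,\la a,b\ra$ extends it to a graded symmetric pairing $M\times M\to A^{*,*}_X$, for which \eqref{eq.inv} still holds. The form and the connection $D$ are \emph{compatible} if, for all $a,b\in M$,
\begin{equation}\label{eq.de}
\de\la a,b\ra=\la\nabla a,b\ra+(-1)^{|a|}\la a,\nabla b\ra .
\end{equation}
\end{definition}

The analogous rule for $\debar$ holds because the form is holomorphic. Moreover, \eqref{eq.inv} gives $\la[c,a],b\ra+(-1)^{|a|}\la a,[c,b]\ra=0$ for odd $c\in M$. Taking $c=\delta+x$, we find that for \emph{every} $x\in M$ of degree one
\begin{equation}\label{eq.debar}
\debar\la a,b\ra=\la[P+x,a],b\ra+(-1)^{|a|}\la a,[P+x,b]\ra .
\end{equation}

\begin{example}\label{ex.trace}
The graded trace vanishes on commutators, so $\la a,b\ra=-\Tr(ab)$ is a cyclic form. For the same reason \eqref{eq.local} gives $\Tr\circ\nabla=\de\circ\Tr$ on $M$. Applying this to a product $ab$ shows that the form is compatible with any $D$.
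\end{example}

We use the sign conventions of \cite[Definition 3.5]{LM} for $L_\infty$ morphisms. Below, $S(p,q)$ is the set of $(p,q)$-shuffles and $\chi(\sigma)$ is the antisymmetric Koszul sign: each exchange of adjacent elements $v,w$ contributes $-(-1)^{|v||w|}$.

\begin{definition}\label{def.linf}
Let $(V,\Delta)$ be a DG-Lie algebra and $(L,d)$ a complex, regarded as an abelian DG-Lie algebra. Let $g_n\colon V^{\otimes n}\to L$, $n\ge1$, be graded skew-symmetric maps of degree $1-n$. They form an \emph{$L_\infty$ morphism} if all the maps
\[
\begin{split}
\Phi_n(v_1,\dots,v_n)={}&dg_n(v_1,\dots,v_n)\\
&-(-1)^{n-1}\sum_{\sigma\in S(1,n-1)}\chi(\sigma)\,g_n(\Delta v_{\sigma(1)},v_{\sigma(2)},\dots,v_{\sigma(n)})\\
&-(-1)^{n-2}\sum_{\sigma\in S(2,n-2)}\chi(\sigma)\,g_{n-1}([v_{\sigma(1)},v_{\sigma(2)}],v_{\sigma(3)},\dots,v_{\sigma(n)})
\end{split}
\]
vanish. For $n=1$ the last sum is empty.
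\end{definition}

Each $\Phi_n$ is graded skew-symmetric, since the sums over shuffles are constant multiples of the same sums over all permutations.

Let $B$ be a graded commutative unital algebra. A homogeneous multilinear map $\varphi$ extends to the tensor products with $B$ by
\[
\varphi(b_1v_1,\dots,b_nv_n)=\pm\, b_1\cdots b_n\,\varphi(v_1,\dots,v_n),
\]
with the Koszul sign produced by moving each $b_i$ past $v_{i-1},\dots,v_1$ and $\varphi$. This extension respects composition and graded permutation of arguments. Hence it preserves multilinear identities, such as graded symmetry, invariance, Leibniz rules and the formula defining $\Phi_n$. We keep the same names for the extended maps and identify $v$ with $1\otimes v$.

\begin{lemma}\label{lem.polar}
In the setting of Definition~\ref{def.linf}, suppose that $g_n=0$ for large $n$. Then $g$ is an $L_\infty$ morphism if and only if, for every $B$ and every $x\in B\otimes V$ of degree one,
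\begin{equation}\label{eq.one}
d\sum_{n\ge1}\frac{g_n(x,\dots,x)}{n!}=\sum_{n\ge1}\frac{g_n(x,\dots,x,\kappa)}{(n-1)!},
\qquad\text{where }\ \kappa=\Delta x+\tfrac12[x,x].
\end{equation}
\end{lemma}

\begin{proof}
On odd arguments $\chi(\sigma)=1$, and moving an even argument past $x$ changes the sign. Therefore
\[
\Phi_n(x,\dots,x)=dg_n(x,\dots,x)-n\,g_n(x,\dots,x,\Delta x)-\binom n2 g_{n-1}(x,\dots,x,[x,x]),
\]
so \eqref{eq.one} is the equation $\sum_m\Phi_m(x,\dots,x)/m!=0$. It holds if all the $\Phi_m$ vanish.

Conversely, given homogeneous $v_1,\dots,v_n\in V$, let $B$ be free on generators $t_i$ of degree $1-|v_i|$, and take $x=\sum t_iv_i$. As $\Phi_n$ is symmetric on odd arguments, the term in $t_1\cdots t_n$ of that equation reads
\[
0=\Phi_n(t_1v_1,\dots,t_nv_n)=\pm\,t_1\cdots t_n\,\Phi_n(v_1,\dots,v_n).\qedhere
\]
\end{proof}

\begin{theorem}[Lepri--Manetti]\label{thm.main}
Let $D$ be a connection of type $(1,0)$ on $\sE^*$ and let $\la-,-\ra$ be a cyclic form compatible with $D$. Then the maps
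\begin{equation}\label{eq.g}
\begin{split}
g_1(a)&=\la u,a\ra,\\
g_2(a,b)&=\tfrac12\bigl(\la\nabla a,b\ra-(-1)^{|a||b|}\la\nabla b,a\ra\bigr),\\
g_3(a,b,c)&=-\tfrac12\la a,[b,c]\ra,
\end{split}
\end{equation}
together with $g_n=0$ for $n\ge4$, form an $L_\infty$ morphism $M_0\rightsquigarrow W$.
\end{theorem}

\begin{proof}
The map $g_n$ has degree $1-n$ and is graded skew-symmetric; for $g_3$ this follows from \eqref{eq.inv}. We verify \eqref{eq.one}. Given $x\in B\otimes M_0$ of degree one, we work in the algebra $B\otimes N$ and put
\[
y=x^2=\tfrac12[x,x],\qquad u_x=\nabla(P+x)=u+\nabla x .
\]
By \eqref{eq.g} and \eqref{eq.inv}, equation \eqref{eq.one} reads $dG=H$, where
\begin{align*}
G&=g_1(x)+\tfrac12g_2(x,x)+\tfrac16g_3(x,x,x)=\tfrac12\la u+u_x,x\ra-\tfrac16\la y,x\ra,\\
H&=g_1(\kappa)+g_2(x,\kappa)+\tfrac12g_3(x,x,\kappa)
=\tfrac12\bigl(\la u+u_x,\kappa\ra-\la\nabla\kappa,x\ra-\la y,\kappa\ra\bigr).
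\end{align*}
We have $\kappa=[P,x]+y=(P+x)^2$. Together with \eqref{eq.square} for $T=\nabla$, this gives
\begin{align*}
[P,x]&=\kappa-y, & [P,u]&=0,\\
[P+x,x]&=\kappa+y, & [P+x,u_x]&=-\nabla\kappa .
\end{align*}

Now apply \eqref{eq.debar} to $\la u,x\ra$ with the operator $P$, and to $\la u_x,x\ra$ with the operator $P+x$. Both pairings have type $(1,*)$, so $d$ acts on them as $\debar$ in $B\otimes W$. We get
\begin{equation}\label{eq.first}
\begin{split}
d\la u+u_x,x\ra&=\la u,\kappa-y\ra-\la\nabla\kappa,x\ra+\la u_x,\kappa+y\ra\\
&=\la u+u_x,\kappa\ra-\la\nabla\kappa,x\ra+\la\nabla x,y\ra .
\end{split}
\end{equation}

For the cubic term, note that $\la[a,x],x\ra=2\la a,y\ra$ for every $a\in B\otimes M$. In particular $\la y,y\ra=0$, because $[y,x]=0$. Put $T=\Delta+\nabla$, so that $Tx=\kappa-y+\nabla x$. Then \eqref{eq.de}, \eqref{eq.debar} and \eqref{eq.square} give
\begin{equation}\label{eq.second}
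d\la y,x\ra=\la[Tx,x],x\ra+\la y,Tx\ra=3\la Tx,y\ra=3\la y,\kappa\ra+3\la\nabla x,y\ra .
\end{equation}
One half of \eqref{eq.first} minus one sixth of \eqref{eq.second} is the equation $dG=H$.
\end{proof}

\begin{remark}\label{rem.cs}
Modulo $A_X^{\ge2,*}$, the Chern--Simons form \cite{CS} of $D+\delta+x$ relative to $D+\delta$ is
\[
\la u,x\ra+\tfrac12\la(\Delta+\nabla)x,x\ra+\tfrac13\la y,x\ra=G+\tfrac12\la\kappa,x\ra .
\]
So $G$ agrees with this form on Maurer--Cartan elements, which is the link with \cite{BLM}. This fact plays no role in the proof.
\end{remark}

\section{Semiregularity and obstructions}

Suppose now that $\sE^*$ is a finite locally free resolution of a coherent sheaf $\sF$. By Dolbeault's theorem,
\[
H^*(M_0)=\Ext^*_X(\sF,\sF),\qquad H^*(W)=\mathbb{H}^*(X,\Omega_X^{\le1}[2]),
\]
and $u$ represents $\At(\sF)$.

\begin{corollary}\label{cor.lift}
Any connection of type $(1,0)$ on $\sE^*$ determines an $L_\infty$ morphism $M_0\rightsquigarrow W$ whose linear part induces $\tau_1$ in every degree.
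\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} to the form of Example~\ref{ex.trace}. Then $g_1(a)=-\Tr(ua)$, which represents $\tau_1$.
\end{proof}

For the last statement we need the standard description of the deformations of $\sF$; see \cite{FIM,BMM}. Over a local Artin $\C$-algebra $(B,\mathfrak m)$, they correspond to gauge classes of elements $x\in\mathfrak m\otimes M_0$ of degree one with $\kappa=\Delta x+\frac12[x,x]=0$. Let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. A deformation over $B/J$ is then represented by some $x\in\mathfrak m\otimes M_0$ with $\kappa\in J\otimes M_0$, and the obstruction to extending it over $B$ is the class $[\kappa]\in J\otimes H^2(M_0)$.

\begin{corollary}\label{cor.obs}
If a coherent sheaf $\sF$ on $X$ has a locally free resolution, then $\tau_1$ vanishes on all obstructions to deformations of $\sF$. So does $\sigma_1$, provided that the Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$.
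\end{corollary}

\begin{proof}
Hilbert's syzygy theorem allows us to truncate the resolution to a finite one. Take $g$ as in Corollary~\ref{cor.lift}, and $B,J,x$ as above. Since $\mathfrak mJ=0$, the right hand side of \eqref{eq.one} reduces to $g_1(\kappa)$. Thus $g_1(\kappa)$ is exact in $B\otimes W$, and $\tau_1[\kappa]$ is zero in $J\otimes H^2(W)\subset B\otimes H^2(W)$.

The kernel of $H^3(X,\Omega^1_X)\to\mathbb{H}^2(X,\Omega_X^{\le1}[2])$ is the image of $\de\colon H^3(X,\Oh_X)\to H^3(X,\Omega^1_X)$. This image is zero when the spectral sequence degenerates at $E_1$, and then $\sigma_1[\kappa]=0$ as well.
\end{proof}

\end{document}
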